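\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hV}{\widehat V}
\newcommand{\hU}{\widehat U}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Pairwise contests and invasion speed]{Diffusive and strongly competitive
systems with many species: pairwise contests and invasion speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We look for the invader in a Lotka--Volterra competition--diffusion system with
any number of species, in any space dimension, with unequal diffusion rates and
non-symmetric interactions. Such a system has no comparison principle. We prove
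that, once the competition exceeds a finite threshold which does not depend on
the number of species, an established species advances against all its
competitors together at least as fast as against the toughest of them alone.
This bound is optimal. In particular, among any number of species which differ
only by their motility, the most motile one invades.
\end{abstract}

\maketitle

\section{Introduction}

The basic model for $N+1$ species which disperse and compete in a homogeneous
habitat is, once the carrying capacities are normalized,
\begin{equation}\label{eq:sys}
\partial_tu_i=d_i\Delta u_i+r_iu_i(1-u_i)-ku_i\sum_{l\ne i}a_{il}u_l,
\qquad x\in\R^n,\quad i=0,\dots,N .
\end{equation}
When the competition rate $k$ is large, each single-species state is stable, and
the outcome is decided by the motion of the boundaries between territories. Which
species gains ground, and how fast?

Girardin and Nadin \cite{GN} raised this question for any number of species and
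studied it for two. In a heterogeneous habitat with neutral competition, the
slower of two diffusers wins (Dockery et al.\ \cite{DHMP}). They found the
opposite for the travelling wave of \eqref{eq:sys} in the limit $k\to+\infty$,
and named this result ``Unity is not strength''. After many partial results,
surveyed in \cite{G}, Kenne \cite{K} and Ma, Xiao and Zhou \cite{MXZ} recently
proved it for every $k>1$. For two species, the wave speed is also known to
govern the Cauchy problem: see Carr\`ere \cite{C}, Peng, Wu and Zhou \cite{PWZ},
and Bao and Guo \cite{BG}.

This theory rests on the fact that the two-species system preserves an order.
With three species the order is lost and new phenomena appear. Territories meet
at triple junctions (Ei, Ikota and Mimura \cite{EIM}). A third species may settle
in the interface between two others (Ei, Ikeda and Ogawa \cite{EIO}), and in
simulations a weak newcomer can turn exclusion into coexistence (Mimura and Tohma
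\cite{MT}). The strong competition theory for many species, for instance
\cite{CTV,DWZ}, deals with segregation, regularity and convergence to equilibrium
in bounded domains. Shu and Xiao \cite{SX} study selection among many species
under critical competition, which is not bistable. To our knowledge, no result
identifies the invader, or gives its optimal guaranteed speed, for the bistable
system \eqref{eq:sys} with $N\ge2$ and general coefficients.

The two obvious reductions to a monotone system fail. The sum of the competitors
satisfies no closed differential inequality when their diffusion rates differ.
Ignoring the competition between them multiplies their pressure by $N$.

We prove that the pairwise contests nevertheless decide the matter when $k$ is
large. The conclusion is exact at finite $k$. There is no error term in the
speed, and an arbitrarily small advantage over each competitor is enough to
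invade all of them.

Section 2 contains the statements and the tools. In Section 3 we let
$k\to+\infty$ and show that, where the invader is the most delayed, it faces a
single competitor along a planar front. In Section 4 we go back to finite $k$ and
obtain the exact speed.

\section{Formulation of the problem and main theorem}

\subsection{Model}

\subsubsection{Reaction--diffusion system}

We fix $n\ge1$ and $\Lambda\ge1$ and assume throughout that
\[
d_i,\ r_i,\ a_{il}\in[\Lambda^{-1},\Lambda],\qquad k>\Lambda^2 .
\]
The number $N\ge1$ is arbitrary. The candidate invader is $v=u_0$, and the index
$j$ runs over its competitors $1,\dots,N$. We write $f_i(u)=r_iu(1-u)$ and
$\beta_j=a_{0j}/a_{j0}$. All densities take their values in $[0,1]$. Continuous
initial data in this range generate a unique global solution, which is smooth for
$t>0$.

\subsubsection{Travelling wave systems}

If $v$ and $u_j$ are the only species, a planar front solves
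\begin{equation}\label{eq:tw}
\left\{\begin{aligned}
&d_0V''+cV'+f_0(V)=ka_{0j}UV,\\
&d_jU''+cU'+f_j(U)=ka_{j0}UV,\\
&(V,U)(-\infty)=(1,0),\quad (V,U)(+\infty)=(0,1),\quad V'<0<U'.
\end{aligned}\right.
\end{equation}
By Gardner \cite{Ga} and Kan-on \cite{KO}, this problem has a solution, unique up
to translation, for exactly one speed
$c=c_j\in(-2\sqrt{r_jd_j},2\sqrt{r_0d_0})$, and $c_j$ is continuous in the
reaction coefficients. The species $v$ wins this contest if $c_j>0$. We set
\[
c_*=\min_{1\le j\le N}c_j .
\]

\subsection{``Unity is not strength'' for any number of species}

We say that $v$ is \emph{established} in a set $\Omega$ if
\[
\inf_\Omega v(\cdot,0)\ge\frac12,\qquad
\sum_{j=1}^N\sup_\Omega u_j(\cdot,0)\le\frac1{20\Lambda^2}.
\]
Nothing is required outside $\Omega$.

\begin{thm}\label{thm:main}
There is $k_0=k_0(n,\Lambda)$ such that the following holds for all $k\ge k_0$
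and all $N$.
\begin{enumerate}
\item If $v$ is established in $\{x_1<0\}$, then for every $c<c_*$
\[
\lim_{t\to+\infty}\ \sup_{x_1\le ct}\Big(1-v+\sum_ju_j\Big)=0 .
\]
\item If $c_*>0$, there is a radius $R$, depending on the system only, such that
if $v$ is established in $B_R$, then for every $c\in(0,c_*)$
\[
\lim_{t\to+\infty}\ \sup_{|x|\le ct}\Big(1-v+\sum_ju_j\Big)=0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The front \eqref{eq:tw} with $c_j=c_*$ is itself a solution of \eqref{eq:sys}. It
shows that $c_*$ cannot be replaced by a larger speed, and that $v$ need not
invade if $c_*\le0$. Thus $v$ invades from every large enough patch \emph{if and
only if} it wins each pairwise contest. The coefficients $a_{jl}$ between
competitors play no role, even if they define a cyclic dominance.
\end{rem}

\begin{cor}\label{cor:unity}
The conclusion of Theorem \ref{thm:main}(2) holds, with $c_*>0$, in each of the
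following cases:
\begin{enumerate}
\item $r_i=a_{il}=1$ for all $i\ne l$, $d_0>\max_jd_j$ and $k\ge k_0(n,\Lambda)$;
\item $a_{j0}^2r_0d_0>a_{0j}^2r_jd_j$ for all $j$, and $k$ is large enough in
terms of the coefficients and of $n$.
\end{enumerate}
\end{cor}

Theorem \ref{thm:main} follows from a Liouville theorem, whose proof takes up
most of the paper.

\begin{thm}\label{thm:liou}
There is $k_0(n,\Lambda)$ such that, if $k\ge k_0$ and $c<c_*$, the only solution
of \eqref{eq:sys} in $\R^n\times(-\infty,0]$ with $v\ge\frac14$ in
$\{x_1\le ct\}$ is $(1,0,\dots,0)$.
\end{thm}

\begin{rem}
Hence every non-constant travelling wave of \eqref{eq:sys} with $v=1$ at
$-\infty$ has speed at least $c_*$, whether or not it is monotone and whatever
its behaviour at $+\infty$. By reflection, Theorem \ref{thm:main}(2) also gives
the extinction of all competitors in any rectangular box containing $B_R$, with
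Neumann conditions.
\end{rem}

\begin{rem}
Some relation between $k$ and $\Lambda$ is needed. Take $N=2$, $r_i=1$,
$a_{0j}=a_{j0}=1$, $a_{12}=a_{21}=k^{-2}$ and $d_1=d_2<d_0<4d_1$. If $u_1=u_2$,
their sum is a single species with carrying capacity close to $2$. By
\eqref{eq:limspeed} below, for $k$ large it beats $v$, although $v$ beats $u_1$
and $u_2$ separately.
\end{rem}

\subsection{Regularity tools}

From now on $C$ and $\kappa$ are large and small positive constants. They depend
on $n$, on $\Lambda$ and on auxiliary numbers fixed beforehand, but never on $k$
or $N$. The notation $o(1)$ refers to $k\to+\infty$ and is uniform in the same
sense. We write $x=(\xi,y)\in\R\times\R^{n-1}$, $z=(x,t)$, $z^-=(x,t-1)$,
$w_\pm=\max(\pm w,0)$, $\langle x\rangle=\sqrt{1+|x|^2}$ and
\[
Q_R(z)=B_R(x)\times(t-R^2,t],\qquad Q_R=Q_R(0),\qquad [w]_R(z)=\int_{Q_R(z)}w .
\]

Let $L=\partial_t-d\Delta-c\,\partial_\xi$, with $d\in[\Lambda^{-1},\Lambda]$ and
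$|c|\le3\Lambda$, and let $L^*$ be its adjoint. We use three classical facts
about bounded weak sub- and supersolutions (see \cite{L}). In them $w\ge0$, and
$K,\eps\ge0$ are constants.
\begin{itemize}
\item[(T1)] If $Lw\le Kw+\eps$ in $Q_{2\rho}(z)$ and $\rho\le1$, then
$\sup_{Q_\rho(z)}w\le C\rho^{-n-2}[w]_{2\rho}(z)+C\eps$.
\item[(T2)] If $Lw\le-\mu w+\eps$ in $Q_\rho(z)$ and $\mu\ge1$, then
$w(z)\le Ce^{-\kappa\rho\sqrt\mu}\sup_{Q_\rho(z)}w+\eps$.
\item[(T3)] Let $(L+K)w\ge g-\eps$ in $\Omega\times(t_0,t]$, where $g\ge0$ and
$\Omega$ is bounded, open and convex. For $x\in\Omega$ and a compact set
$G\subset\Omega\times(t_0,t)$,
\[
w(x,t)\ge\kappa\int_G(w+g)-C\eps .
\]
If $\Omega=B_R\cap\{\pm\xi>0\}$ and $t=0$, then also
$w\ge(\kappa\int_Gw-C\eps)|\xi|$ in a neighbourhood of the origin which does not
depend on $w$.
\end{itemize}
Here (T1) is the local maximum principle, (T2) follows from exponential barriers,
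and (T3) from the positivity of the Green function and Hopf's lemma.

We also need a test function which works for all diffusion rates at once. It is a
barrier of Krylov--Safonov type \cite{KS}. We use it by duality, in the spirit of
Fabes and Stroock \cite{FS}.

\begin{lem}\label{lem:test}
Let $R\ge1$ and $G=B_\rho(x_0)\times(t_1,t_2)\subset Q_1$, with $t_1>-1$. There
is a $C^2$ function $\zeta\ge0$, compactly supported in the interior of
$Q_{R+3}$, such that $\zeta\ge1$ in $Q_R(0,-1)$ and, for all operators $L$ as
above,
\[
L^*\zeta+\Lambda\zeta\le C\mathbf 1_G-\mathbf 1_{Q_R(0,-1)} .
\]
\end{lem}

\begin{proof}
Let $\varrho(t)$ be smooth and monotone, equal to $R+\frac32$ for $t\le-1$ and to
$\rho/2$ for $t\ge t_1$. Let $g=(\varrho^2-|x-x_0|^2)_+$. Then
\[
L^*(g^3)\le Cg^2-24dg|x-x_0|^2\le Cg^2-\kappa g\le Cg^3 .
\]
For $\lambda$ large, $\zeta_0=e^{\lambda t}g^3$ thus satisfies
$L^*\zeta_0+\Lambda\zeta_0\le-\zeta_0$. Let $\chi(t)\ge0$ be a cut-off supported
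in $(-R^2-2,t_2)$, nondecreasing for $t\le t_1$ and equal to $1$ on
$[-R^2-1,t_1]$. A large multiple of $\chi\zeta_0$ has the required properties.
\end{proof}

\subsection{Reference fronts}

For $s>-2$, the problem $w''+sw'+w(1-w)=0$, $w(0)=0$ has a unique positive
solution on $(0,+\infty)$. It increases to $1$, and $\Gamma(s)=w'(0)>0$ is
continuous and increasing (\cite{DL}, \cite[Section 3.4]{GN}). Its rescaled and
reflected versions, extended by $0$, are called \emph{semi-waves}.

By \cite[Section 3]{GN}, as $k\to+\infty$, the suitably translated front
\eqref{eq:tw} converges uniformly to a pair of semi-waves which meet at $0$. Its
speed converges to the unique $c\in(-2\sqrt{r_jd_j},2\sqrt{r_0d_0})$ for which
$d_0|V'(0^-)|=\beta_jd_jU'(0^+)$, that is
\begin{equation}\label{eq:limspeed}
\sqrt{r_0d_0}\;\Gamma\Big(\frac{-c}{\sqrt{r_0d_0}}\Big)
=\beta_j\sqrt{r_jd_j}\;\Gamma\Big(\frac{c}{\sqrt{r_jd_j}}\Big).
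\end{equation}
This speed has the sign of $r_0d_0-\beta_j^2r_jd_j$.

The convergence is uniform for coefficients in a compact set, because the
argument of \cite{GN} applies to convergent sequences of coefficients. Indeed,
$Z=\beta_jd_jU-d_0V$ is bounded and $|Z''|\le C(1+Z')$. So $U$ and $V$ are
equi-Lipschitz, and in the limit $UV=0$ and $Z\in C^1$. Normalizing
$V(0)=\frac12$ if the limit speed is nonpositive, and $U(0)=\frac12$ otherwise,
rules out a Fisher--KPP wave. What remains is a pair of semi-waves satisfying
\eqref{eq:limspeed}.

It will be essential that the fronts of $v$ against its various competitors have
almost the same tail. We arrange this by strengthening each competitor until its
front has speed $c_*$. Let
\[
E(\xi)=\exp(-k^{1/5}|\xi|).
\]

\begin{lem}\label{lem:ref}
For $k$ large and every $j$, there is $\tau_j\in[0,C]$ such that \eqref{eq:tw},
with $(a_{0j},r_j)$ replaced by $(a_{0j}+\tau_j,r_j+\tau_j)$, has a front
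$(V_j,U_j)$ of speed $c_*$. Let $\hV$ and $\hU_j$ be the corresponding semi-waves
of speed $c_*$, positive for $\xi<0$ and $\xi>0$ respectively. Note that $\hV$
does not depend on $j$. The fronts can be translated so that:
\begin{enumerate}
\item $V_j-\hV=o(1)$ and $U_j-\hU_j=o(1)$ uniformly, and
\[
\beta_jd_j\hU_j'(0^+)=\frac{a_{0j}}{a_{0j}+\tau_j}\,d_0|\hV'(0^-)|+o(1);
\]
\item there are $s_j=o(1)$ such that, for every $s>0$ and $k$ large,
\[
kU_j+|V_j-\hV|\le E\ \text{ for }\xi\le-s,\qquad
kV_j+|U_j-\hU_j(\cdot-s_j)|\le E\ \text{ for }\xi\ge s;
\]
\item the integrals of $|V_j'|$, $U_j'$ and $kU_jV_j$ are at most $C$ on every
unit interval, and at least $\kappa$ on $[-1,1]$;
\item for a fixed system, $|V_j'|$ on $(-\infty,0]$ and $U_j'$ on $[0,+\infty)$
each lie between two positive multiples of an exponential function.
\end{enumerate}
\end{lem}

\begin{proof}
For $\tau=0$ the speed is $c_j\ge c_*$. For a large $\tau=\tau(\Lambda)$, the
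limit speed \eqref{eq:limspeed} is less than $-2\Lambda-1$, whereas
$c_*>-2\Lambda$. Continuity gives $\tau_j$. The convergence just recalled gives
(1), and (3) follows by testing the equation of $V_j$ against a cut-off.

By (T2), $U_j\le Ce^{-\kappa\sqrt k|\xi|}$ for $\xi\le-s$. On this half-line we
solve
\[
d_0w''+c_*w'+r_0(1-2V_j-w)w=-k(a_{0j}+\tau_j)U_jV_j
\]
by integrating twice from $-\infty$. This defines a contraction of
$\{|w|+|w'|\le E\}$, since each integration of $E$ gains a factor $k^{-1/5}$.
Then $V_j+w$ solves the equation of $\hV$, tends to $1$ at $-\infty$ and is close
to $\hV$. The unstable manifold of $1$ is one-dimensional, so $V_j+w$ is a
translate of $\hV$ by $o(1)$. The translation does not depend on $s$, since two
distinct translates differ by much more than $E$ near $-\infty$. We move the
front so as to cancel it. The same argument at $+\infty$ gives $s_j$. This proves
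(2), and (4) follows from the bound on $w'$ and the exponential behaviour of the
semi-waves.
\end{proof}

\section{Limit problem}

Here we let $k\to+\infty$ in a sequence of counterexamples to Theorem
\ref{thm:liou} and identify the limit. The number $N$ and the coefficients may
vary along the sequence.

\subsection{Existence of limit points}

Since $t\le0$, the hypothesis of Theorem \ref{thm:liou} persists when $c$
increases. We may therefore assume that
\[
\vartheta:=c_*-c\in(0,1/k].
\]
Until Section \ref{sec:cauchy} we work in the moving frame $\xi=x_1-ct$, and
$L_i=\partial_t-d_i\Delta-c\,\partial_\xi$. A solution defined for $t\le0$ is
called \emph{admissible} if
\[
v\ge k^{-1/2}\quad\text{in }\{\xi\le0\}.
\]
This property is preserved if we move the origin to a point $(0,y,t)$ with
$t\le0$ and discard later times.

\begin{lem}\label{lem:bounds}
For $k\ge2$, every solution defined for $t\le0$ satisfies, for all $z$,
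\[
\sum_{i=0}^N\sup_{Q_1(z)}u_i\le C,\qquad
k\sum_{i\ne l}[u_iu_l]_1(z)\le C .
\]
\end{lem}

\begin{proof}
Let $\psi=e^{-\langle\cdot-x\rangle}$ and $\Phi(t)=\int\psi\sum_iu_i$. Summing
the equations and using the Cauchy--Schwarz inequality, we get
\[
\Phi'\le C\Phi-\kappa\Phi^2-\frac k{2\Lambda}\int\psi\sum_{i\ne l}u_iu_l .
\]
As $\Phi$ is bounded on $(-\infty,0]$, this forces $\Phi\le C$. Integration in
time gives the second bound. The first one is (T1), summed over $i$.
\end{proof}

\begin{lem}\label{lem:coarse}
Let $s>0$ be small. For $k$ large, every admissible solution satisfies
\[
k\sum_ju_j\le E\ \text{ for }\xi\le-s,\qquad v\ge\hV(\xi+s),\qquad
u_j\le\hU_j(\xi+s)\ \text{ for }\xi\ge-s/2 .
\]
\end{lem}

\begin{proof}
For $\xi\le0$ we have $L_ju_j\le-\kappa\sqrt k\,u_j$. The first bound follows
from (T2) in $Q_{|\xi|}(z)$ and from Lemma \ref{lem:bounds}. Below we use it with
$s/2$ in place of $s$.

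Continue $\hV$ slightly beyond $0$ as a solution of its equation, and set
$w=\hV(\xi+s)+\eps e^{\lambda\xi}$ for $\xi\le-s/2$. For $\lambda$ large and
$\eps$ small, both independent of $k$, we have $w(-s/2)<0$ and
$L_0w\le f_0(w)-\eps e^{\lambda\xi}$. The number $\mu=\sup w/v$ is finite by
admissibility. Suppose that $\mu>1$. Then $\mu v-w$ has infimum $0$, which is not
approached at $\xi=-s/2$. Wherever this function is small enough,
\[
L_0(\mu v-w)\ge\mu f_0(v)-f_0(w)+\eps e^{\lambda\xi}-\Lambda\mu vE
\ge\frac{r_0\mu(\mu-1)}{2k},
\]
because $\mu f_0(v)-f_0(\mu v)=r_0\mu(\mu-1)v^2$. This contradicts the maximum
principle, so $v\ge w$.

The last bound is proved in the same way, with $\mu=\sup u_j/\hU_j(\xi+s)$ over
$\{\xi\ge-s/2\}$. There $\hU_j(\xi+s)$ is a supersolution of $L_ju=f_j(u)$, it is
bounded away from $0$, and it exceeds $u_j$ on the boundary.
\end{proof}

If $v\ge k^{-1/2}$ everywhere, all translates in $\xi$ are admissible, and Lemma
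\ref{lem:coarse} shows that the solution is $(1,0,\dots,0)$. For a counterexample
there is thus a largest half-space $\{\xi\le h\}$ in which $v\ge k^{-1/2}$. We
translate so that $h=0$, and then in $(y,t)$. Theorem \ref{thm:liou} is now
reduced to showing that \emph{there is no sequence of admissible solutions with
$k\to+\infty$ and}
\begin{equation}\label{eq:touch}
v(z_k)\to0\quad\text{for some points }z_k\to0 .
\end{equation}

\begin{prop}\label{prop:limit}
Consider any sequence of admissible solutions with $k\to+\infty$. After
relabelling the competitors and extracting, the coefficients, $c$ and the
$\tau_j$ converge, and there are $\bar v$ and a finite or countable family
$(\bar u_j)$ such that
\[
|v-\bar v|+\sum_j|u_j-\bar u_j|\to0\quad\text{in }L^1_\loc ,
\]
where absent species count as $0$. With the limit coefficients and semi-waves:
\begin{enumerate}
\item at almost every point, at most one limit density is positive;
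\item $L_j\bar u_j\le f_j(\bar u_j)$ and $\bar u_j\le\hU_j$;
\item in $\{\xi<0,\ t\le0\}$, $v\to\bar v$ locally uniformly,
$L_0\bar v=f_0(\bar v)$ and $\bar v\ge\hV$;
\item $L_0\bar v-\sum_j\beta_jL_j\bar u_j\ge-C$ in the sense of distributions.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:bounds}, each $L_iu_i$ is bounded in $L^1_\loc$, so each $u_i$
is relatively compact in $L^1_\loc$. Label the competitors by decreasing values
of $\int u_je^{t-|x|}$. These numbers have a bounded sum, so (T1) gives
$u_j\le C/j$ on any fixed compact set. On this set
\[
\Big(\sum_{j>J}u_j\Big)^2\le\frac CJ+\sum_{i\ne l}u_iu_l .
\]
Lemma \ref{lem:bounds} and a diagonal extraction now give the convergence and
(1). Points (2) and (3) follow from Lemma \ref{lem:coarse} and interior
estimates. Finally, the terms $vu_j$ cancel in $L_0v-\sum_j\beta_jL_ju_j$, and
the other competition terms in it are nonnegative. This gives (4).
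\end{proof}

Inequalities such as (4) are familiar in segregation theory, see \cite{CTV}.

\subsection{Properties of the limit points}

We first show that competitors which are much smaller than $v$ cannot hold a
boundary.

\begin{lem}\label{lem:clear}
There is $\eps_0>0$ with the following property. Let $\rho\in(0,1]$ and $h>0$,
and let $k$ be large in terms of $\rho$ and $h$. If $v\ge h$ in
$Q_{3\rho}\cap\{\xi\le-\rho/4\}$ and $\sum_j\sup_{Q_{3\rho}}u_j\le\eps_0h$, then
$v\ge\eps_0h$ in $Q_{\eps_0\rho}$.
\end{lem}

\begin{proof}
Rescale so that $\rho=h=1$, and let $k'=k\rho^2h$. The functions
$w_j=e^{-\Lambda t}u_j$ satisfy
\begin{equation}\label{eq:mono}
L_0v\ge-\Lambda k'v\sum_jw_j,\qquad L_jw_j\le-\Lambda^{-1}k'vw_j,
\end{equation}
and the numbers $\eps_j=\sup_{Q_3}w_j$ have sum at most $C\eps_0$. The system
\eqref{eq:mono} has a comparison principle, since the $w_j$ do not interact.

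Let $g=\xi+|y|^2-t$ and $\mathcal D=\{\xi>-\frac12,\ g<\frac12,\ t\le0\}$. Fix
$\mu$ so large that $\varphi=e^{-\mu/2}(e^{-\mu g}-e^{-\mu/4})$ satisfies
$L_i\varphi\le0$ in $\mathcal D$ for all $i$. In $\mathcal D$ we have
$\varphi\le1$ and $\kappa\le|\nabla\varphi|\le C$. Moreover $\varphi\le-\kappa$
where $g=\frac12$, and $\varphi\ge\kappa$ near the origin. Let
$\lambda=(C_1/k')^{1/3}$ and
\[
\Theta(s)=\begin{cases}0,&s\le0,\\ s+\lambda(e^{-s/2\lambda}-1),&s>0,\end{cases}
\qquad
\Xi(s)=\begin{cases}2\lambda-s,&s\le\lambda,\\
\lambda e^{1-s/\lambda},&s>\lambda.\end{cases}
\]
Note that $s_+/2\le\Theta(s)\le s_+$. We compare $v$ with $\Theta(\varphi)$ and
$w_j$ with $C_2\eps_j\Xi(\varphi)$.

If $C_1$ is large, then
\[
L_j\Xi(\varphi)\ge-C\lambda^{-2}\Xi(\varphi)\mathbf 1_{\{\varphi>\lambda\}}
\ge-\Lambda^{-1}k'\Theta(\varphi)\Xi(\varphi).
\]
If $C_2$ is large, the functions are ordered on the boundary $g=\frac12$. On the
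boundary $\xi=-\frac12$ we have $v\ge1\ge\Theta(\varphi)$, and (T2) gives
$w_j\le C\eps_je^{-\kappa\sqrt{k'}}\le\eps_j\Xi(1)$ for $k'$ large. The corner of
$\Theta$ is convex. Where $\varphi>0$,
\[
L_0\Theta(\varphi)\le-\frac\kappa\lambda e^{-\varphi/2\lambda},\qquad
\Lambda k'\Theta(\varphi)\sum_jC_2\eps_j\Xi(\varphi)
\le\frac{C\eps_0}\lambda\,\frac\varphi\lambda\,e^{-\varphi/\lambda}.
\]
So $\Theta(\varphi)$ is a subsolution if $\eps_0$ is small. Hence
$v\ge\Theta(\varphi)$ in $\mathcal D$, and we conclude by decreasing $\eps_0$.
\end{proof}

\subsection{Identification of the limit points}

\begin{thm}\label{thm:rigid}
In Proposition \ref{prop:limit}, assume also \eqref{eq:touch}. Then there is an
index $j$ such that $\tau_j\to0$, $\bar v=\hV$, $\bar u_j=\hU_j$, and all the
other limit densities vanish.
\end{thm}

\begin{proof}
We compare slopes at the origin, as in Caffarelli's analysis of one-sided free
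boundary points \cite{CS}. Let $F=d_0|\hV'(0^-)|>0$ and
\[
\alpha(\rho)=\inf_{Q_\rho\cap\{\xi<0\}}\frac{d_0\bar v}{|\xi|},\qquad
b(\rho)=\sup_j\ \operatorname*{ess\,sup}_{Q_\rho\cap\{\xi>0\}}
\frac{\beta_jd_j\bar u_j}{\xi}.
\]
These monotone functions have limits $\alpha$ and $b$ as $\rho\to0$. Proposition
\ref{prop:limit} and Lemma \ref{lem:ref}(1) give $b\le F\le\alpha$.

\emph{Step 1: $\alpha$ is finite and $b$ is positive.} By (T1) and segregation,
\[
\sum_j\sup_{Q_{3\rho}}u_j\le C\rho\,b(6\rho)+o(1).
\]
Take $h=\rho\,\alpha(4\rho)/(8d_0)$ in Lemma \ref{lem:clear}. Its first
hypothesis holds for $k$ large, and its conclusion contradicts \eqref{eq:touch}.
Hence $b(6\rho)\ge\kappa\alpha(4\rho)$ for all small $\rho$, and
$b\ge\kappa\alpha$.

\emph{Step 2: a single competitor is seen at small scales.} Write
$w^\rho(x,t)=\rho^{-1}w(\rho x,\rho^2t)$, and keep the notation $L_i$ for the
rescaled operators, whose drift is $\rho c$. Choose $j=j(\rho)$ which attains
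$b(\rho^2)$ up to an error $\rho$. The functions
\[
P_0=\bar v^\rho-\frac{\alpha(5\rho)}{d_0}\xi_-,\qquad
P_1=\frac{b(5\rho)}{d_j}\xi_+-\beta_j\bar u_j^\rho
\]
are nonnegative in $Q_5$. They satisfy $L_0P_0\ge-C\rho$ for $\xi<0$ and
$L_jP_1\ge-C\rho$ for $\xi>0$. The infima of $P_0/|\xi|$ and $P_1/\xi$ over the
respective halves of $Q_\rho$ tend to $0$ with $\rho$. By the last part of (T3),
$P_0\to0$ in $L^1_\loc$ of the open left half of $Q_5$, and $P_1\to0$ in
$L^1_\loc$ of the open right half.

As $b>0$, the subset of $Q_5\cap\{\xi>0\}$ where $\bar u_j^\rho=0$ has measure
tending to $0$. The sum $P_2=\sum_{l\ne0,j}\beta_l\bar u_l^\rho$ is bounded and
vanishes outside this subset. So $P_2\to0$ in $L^1(Q_5)$.

\emph{Step 3: the fluxes balance.} Proposition \ref{prop:limit}(4) becomes
\[
L_0P_0+L_jP_1-\sum_{l\ne0,j}\beta_lL_l\bar u_l^\rho
\ge\big(\alpha(5\rho)-b(5\rho)\big)\delta_{\{\xi=0\}}-C\rho .
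\]
Test this against the function $\zeta$ of Lemma \ref{lem:test}, with $R=1$ and
with $G$ compactly contained in $\{\xi<0,\ t<0\}$. Since $P_1=0$ in $G$,
\[
\big(\alpha(5\rho)-b(5\rho)\big)\int_{\{\xi=0\}}\zeta
\le C\int_GP_0+C\int_{Q_5}P_2+C\rho\longrightarrow0 .
\]
Thus $\alpha\le b$, and so $\alpha=b=F$.

\emph{Step 4: back to the original scale.} For $\xi<0$, the function
$\bar v-\hV\ge0$ is a supersolution of $L_0+\Lambda$. Since $\alpha=F$, (T3)
shows that it vanishes there.

For $\xi>0$ and $j=j(\rho)$, the function $\beta_jd_j(\hU_j-\bar u_j)\ge0$ is a
supersolution of $L_j+\Lambda$. The infimum of its quotient by $\xi$ over
$Q_{\rho^2}\cap\{\xi>0\}$ is at most
\[
\beta_jd_j\hU_j'(0^+)-F+C\rho=-\frac{\tau_j}{a_{0j}+\tau_j}F+C\rho .
\]
Hence, as $\rho\to0$, $\tau_{j(\rho)}\to0$ and, by (T3),
$\hU_{j(\rho)}-\bar u_{j(\rho)}\to0$ in $L^1_\loc$. By segregation, two different
competitors cannot both be close to their semi-waves. So $j(\rho)$ is eventually
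a constant $j$, for which $\bar u_j=\hU_j$ and the limit of $\tau_j$ is $0$. By
segregation again, all the other densities vanish for $\xi>0$.
\end{proof}

\section{Dependency of the invasion speed on the competitors}

Theorem \ref{thm:rigid} is not yet a contradiction, because the gap $\vartheta$
has disappeared in the limit. This gap may be smaller than any given function of
$k$, so no error term is acceptable. We use the sliding method \cite{BN} at
finite $k$, for all the reference fronts at once.

A third species can spoil the comparison with the front $(V_j,U_j)$. However, it
only survives where it takes room from $u_j$, and this benefits $v$. The harm
decays very fast away from such places, whereas the benefit decays at a fixed
rate. This section makes that balance precise.

All solutions are admissible until Section \ref{sec:cauchy}. \emph{Each statement
holds for shifts $|\sigma|\le\sigma_0$, provided $\sigma_0$ is small and $k$ is
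large in terms of $n$, $\Lambda$ and the numbers fixed in the statement.}

\subsection{Excess and defect}

Fix $j$ and $\sigma$, and write $V=V_j(\xi-\sigma)$, $U=U_j(\xi-\sigma)$. Define
\[
p=v-V,\qquad q=\beta_j(U-u_j),\qquad T=\sum_{l\ne0,j}\beta_lu_l,
\]
\[
Y=p_++q_+,\qquad X=p_-+q_-+T .
\]
The \emph{excess} $Y$ is favourable to $v$ and the \emph{defect} $X$ is
unfavourable. We add the index $j$ to these quantities when needed. With
$A_0=ka_{0j}$ and $A_1=ka_{j0}$, the equations give
\begin{equation}\label{eq:pq}
L_0p=g_0p-I-J_0+S_0,\qquad L_jq=g_1q+I+J_1+S_1,
\end{equation}
where $g_0=r_0(1-v-V)$ and $g_1=r_j(1-u_j-U)$ lie in $[-\Lambda,\Lambda]$, and
\begin{gather}
I=A_0(u_jv-UV)=A_0Up-A_1vq=A_0u_jp-A_1Vq,\label{eq:I}\\
J_0=kv\sum_{l\ne0,j}a_{0l}u_l,\qquad
J_1=k\beta_ju_j\sum_{l\ne0,j}a_{jl}u_l,\notag\\
S_0=\vartheta|V'|+\tau_jkUV,\qquad
S_1=\beta_j\big(\vartheta U'+\tau_jU(1-U)\big).\notag
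\end{gather}
The source $S=S_0+S_1$ is positive and depends on $\xi$ only.

For a linear combination of terms attached to different species, $\LL$ means that
$L_i$ is applied to the term attached to species $i$. For instance
$\LL Y=L_0p_++L_jq_+$. We have
\begin{equation}\label{eq:kato}
\LL T\le\Lambda T-J_0-\kappa J_1,\qquad \LL X\le\Lambda X,\qquad
\LL(Y-X)\ge S-\Lambda(X+Y).
\end{equation}
The first inequality follows from the equations and from
$\beta_la_{l0}=a_{0l}$. The third follows from it and from \eqref{eq:pq}. For the
second, use Kato's inequality and note that
$(\mathbf 1_{\{p<0\}}-\mathbf 1_{\{q<0\}})I\le0$ by \eqref{eq:I}.

Away from the interface, only one of $p$ and $q$ matters. We set
$(w,\tilde w,L)=(p,q,L_0)$ for $\xi<0$ and $(w,\tilde w,L)=(q,p,L_j)$ for
$\xi>0$.

\begin{lem}\label{lem:bulk}
Let $s\in(0,1]$. At every point with $|\xi|\ge s$,
\begin{gather}
\tilde w_-+T\mathbf 1_{\{\xi<0\}}\le k^{-2}[X]_1,\qquad w_-\le C[X]_2,
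\label{eq:bulk1}\\
Lw\ge-K|w|+\kappa\tilde w_+-Ck^{-1}[X]_1,\label{eq:bulk2}
\end{gather}
where $K$ depends on $\Lambda$ only.
\end{lem}

\begin{proof}
By Kato's inequality and \eqref{eq:I},
\begin{equation}\label{eq:minus}
\begin{aligned}
L_0p_-&\le(\Lambda-A_0U)p_-+CkV(q_-+T),\\
L_jq_-&\le(\Lambda-A_1v)q_-+A_0Up_- .
\end{aligned}
\end{equation}
We used that $v<V$ where $p<0$. Moreover $L_lu_l\le(\Lambda-ka_{l0}v)u_l$. All
these coefficients are bounded by $Ck$. The local maximum principle for weakly
coupled systems, at the scale $k^{-1/2}$, gives the crude bound
$\sup_{Q_{1/2}(z)}X\le Ck^{n+2}[X]_1(z)$. For $T$, this is (T1) summed over $l$.

On the left, $q_-$ and the $u_l$ are damped at a rate at least $\kappa\sqrt k$,
and $A_0U$ is smaller than any power of $1/k$ by Lemma \ref{lem:ref}(2). On the
right, $p_-$ is damped at a rate at least $\kappa k$, and $kV$ is smaller than
any power of $1/k$. So (T2) in $Q_{s/4}(z)$ gives the first part of
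\eqref{eq:bulk1}. The second part follows by inserting the first, for $s/2$, in
\eqref{eq:minus} and using (T1).

For \eqref{eq:bulk2}, use the last form of $I$ in \eqref{eq:I}. On the left,
$A_0u_j\le1\le A_1V$ and $J_0\le CkT$. On the right, $A_1V\le1$ and
\[
A_0u_jp\ge u_jp_+-A_0p_-\ge Up_+-\beta_j^{-1}q_+-A_0p_-,
\]
with $U\ge\kappa$. In both cases we conclude with \eqref{eq:bulk1}.
\end{proof}

The next Harnack inequality carries the excess across the interface, uniformly in
$k$.

\begin{lem}\label{lem:harnack}
Let $R\ge1$ and $s\in(0,1]$. Then
\begin{align}
[Y]_1(z)&\ge\kappa[Y+S]_R(z^-)-C[X]_{R+3}(z)&&\text{for all }z,\label{eq:H1}\\
w(z)&\ge\kappa[Y+S]_R(z^-)-C[X]_{R+3}(z)&&\text{if }|\xi|\ge s.\label{eq:H2}
\end{align}
The constants in \eqref{eq:H1} do not depend on $s$.
\end{lem}

\begin{proof}
Test the last inequality of \eqref{eq:kato} against the function of Lemma
\ref{lem:test}, translated to $z$. This gives
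\[
[Y+S]_R(z^-)\le C\int_{z+G}Y+C[X]_{R+3}(z),
\]
hence \eqref{eq:H1}. For \eqref{eq:H2}, take $G$ compactly contained in the
interior of $Q_{s/4}$. By Lemma \ref{lem:bulk}, the function $w+C[X]_3(z)$ is
nonnegative in $Q_{s/4}(z)$. There it satisfies the hypothesis of (T3) with
$g=\kappa\tilde w_+$ and $\eps=C[X]_3(z)$. Therefore
$w(z)\ge\kappa\int_{z+G}Y-C[X]_3(z)$.
\end{proof}

\subsection{Distance to a two-species front}

Let $H=\{\xi\ge3\}$. For constants $R_0$ and $\gamma$ chosen below, and for
$z\in H$, define
\[
D(z)=[X+Y+S]_{R_0}(z),\qquad
\omega(z)=\sup_{z'\in H,\ t'\le t}e^{-\gamma|z-z'|}D(z').
\]
For $\xi<3$ we set $\omega(\xi,y,t)=\omega(3,y,t)$. By Lemmas \ref{lem:ref} and
\ref{lem:bounds}, $0<\omega\le C$. We first show that a deviation from the front
cannot appear suddenly.

\begin{lem}\label{lem:omega}
There are $R_0\ge6$, $\gamma>0$ and $C_0\ge1$, depending only on $n$ and
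$\Lambda$, such that $\omega(z')\le C_0\,\omega(z)$ whenever $|z-z'|\le2$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:ref} and \ref{lem:coarse}, there is $\xi_0\ge2$ such that
$v,V\ge\frac34$ for $\xi\le-\xi_0$. There $g_0\le-1/(2\Lambda)$. Let
$R_0=\xi_0+6$.

Fix $x=(\xi,y)$ with $\xi\ge3$, and let $\psi=e^{-2\gamma\langle\cdot-x\rangle}$.
Let $\chi$ be a smooth monotone function of the first coordinate, equal to $2$ on
$(-\infty,-2]$ and to $1$ on $[-1,+\infty)$. Consider
\[
\Phi(t)=\int_{\R^n}\psi\,\big(|p|+\chi|q|+C_1T\big).
\]
If $C_1$ is large, \eqref{eq:pq}--\eqref{eq:kato} show that
$L_0|p|+\chi L_j|q|+C_1\LL T$ is at most
\[
g_0|p|+2\Lambda|q|+C_1\Lambda T+(\chi-1)\big(A_0U|p|-A_1v|q|\big)-J_0+2S .
\]
Since $(\chi-1)A_0U=o(1)$, this is at most $C(X+Y)+2S$ everywhere, and at most
$-\kappa(X+Y)+2S$ to the left of $-\xi_0$. Also
$|\nabla\psi|+|\Delta\psi|\le C\gamma\psi$. For $\gamma$ small we obtain
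\begin{equation}\label{eq:Phi}
\Phi'\le-2\gamma\Phi+C\int_{\{\xi'\ge-\xi_0\}}\psi\,(X+Y)+2\int\psi S .
\end{equation}

We claim that $\int\psi S\le C\omega(x,t)$. For the part $\xi'\ge-\xi_0$ this
follows from the definition of $\omega$. By Lemma \ref{lem:ref}(3), the remaining
part is at most $C(\vartheta+\tau_j)e^{-\gamma\xi}$, while
$D(3,y,t)\ge\kappa(\vartheta+\tau_j)$. This proves the claim.

Integrating \eqref{eq:Phi} from $-\infty$ now gives $\Phi(t)\le C\omega(x,t)$. By
Gronwall's lemma, the same bound holds for $\Phi(t')$ when $t\le t'\le t+2$, and
so $D(x,t')\le C\omega(x,t)$. This holds at all points of $H$. Moreover, by
definition, $\omega(z')\le e^{\gamma|z-z'|}\omega(z)$ whenever $t'\le t$.
Together these two facts give the lemma.
\end{proof}

Where $\omega$ is not small, the limit problem provides a definite excess.

\begin{lem}\label{lem:macro}
Let $\eta,s,R>0$. There is $\kappa>0$ such that:
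\begin{enumerate}
\item if $\xi\ge s$ and $\omega_j(z)\ge\eta$, then $q_j(z)\ge\kappa$;
\item if $-R\le\xi\le-s$ and $\omega_l(z)\ge\eta$ for all competitors $l$, then
$p_j(z)\ge\kappa$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise there is a sequence with $k\to+\infty$ and $\sigma\to0$ along which
$q_j(z)\le o(1)$, respectively $p_j(z)\le o(1)$. We may assume $z=(\xi,0,0)$.
Since $D$ is bounded, $\omega_l(z)\to0$ as soon as $X_l+Y_l+S_l\to0$ in
$L^1_\loc$ around $z$.

(1) We have $q\ge-o(1)$ by Lemma \ref{lem:coarse}, and
$L_jq\ge-\Lambda|q|-A_0UV$. By (T3), $q\to0$ in $L^1_\loc$ of the right
half-space. By Lemma \ref{lem:bounds}, the sum of all the other densities tends
to $0$ there.

If $\xi\to+\infty$, these convergences are understood around $z$. There $S\to0$
as well, so $\omega_j(z)\to0$. If $\xi$ stays bounded, then $\bar v=0$ on the
right, so \eqref{eq:touch} holds along a subsequence. Theorem \ref{thm:rigid}
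applies, and its competitor must be $j$. Again $\omega_j(z)\to0$, a
contradiction.

(2) The limit $\bar v$ touches $\hV$ at a point with $\xi<0$ and $t=0$. By the
strong maximum principle, $\bar v=\hV$ on the left. So \eqref{eq:touch} holds
along a subsequence, and Theorem \ref{thm:rigid} gives an index $l$ with
$\omega_l(z)\to0$.
\end{proof}

\subsection{Sliding the fronts}

We fix several constants, which depend only on $n$ and $\Lambda$. Define $R_1$ by
$e^{\gamma R_1}=4C_0^2$. By (T3) there is $\kappa_1>0$ with the following
property. Let $z,\tilde z\in H$, with $|\tilde z-z^-|\le R_1$ and
$\tilde t\le t-1$. If $q\ge0$ and $(L_j+K)q\ge-\eps$ in
$Q_{R_1+3}(z)\cap\{\xi>1\}$, then
\begin{equation}\label{eq:step}
q(z)\ge\kappa_1\inf_{Q_1(\tilde z)\cap H}q-C\eps .
\end{equation}
Let $\kappa_2\le1$ be the constant $\kappa$ of \eqref{eq:H1} for $R=2$. Choose
$\nu\ge1$ and then $M$ such that
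\[
\kappa_12^\nu\ge2,\qquad C_0^{\nu+1}e^{-M}\le\kappa_2/2,
\]
and set
\[
m_j(z)=\omega_j(z)^{\nu+1}e^{-M\xi_-}.
\]
For $\delta\in(0,1)$, the property which we slide is
\begin{equation}\tag{$\mathcal P_\sigma$}
p_j\ge-k^{-1}m_j\ \text{ in }\{\xi\le-\delta\}\quad\text{and}\quad
q_j\ge0\ \text{ in }\{\xi\ge\delta\},\quad\text{for all }j .
\end{equation}
Under this property, the defect is at most of order $\omega^{\nu+1}$ and the
excess is at least of order $\omega^\nu$, as the next two lemmas show.

\begin{lem}\label{lem:defect}
There is $\delta=\delta(n,\Lambda)$ such that $(\mathcal P_\sigma)$ implies
$[X]_1\le Cm$ everywhere.
\end{lem}

\begin{proof}
We first show that, given $\theta>0$, one can choose $\delta$ so that
\begin{equation}\label{eq:contr}
[X]_1(z)\le\theta[X]_3(z)+C_\theta\,m(z).
\end{equation}
We split $Q_1(z)$ into three parts and treat each one that is not empty.

\emph{The strip $|\xi'|\le\delta$.} Multiply $\LL X\le\Lambda X$ by
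$(5-\sqrt{\xi'^2+\delta^2})\chi$, where $\chi\ge0$ is a cut-off which equals $1$
in $Q_1(z)$ and vanishes near the parabolic boundary of $Q_2(z)$. The Laplacian
of this test function is at most $C$ everywhere, and at most $C-\kappa/\delta$ in
the part of $Q_1(z)$ under consideration. Its first derivatives are bounded. So
this part contributes at most $C\delta[X]_2(z)$, with $C$ independent of
$\delta$. We fix $\delta$ with $C\delta\le\theta/2$.

\emph{The part $\xi'\le-\delta$.} By $(\mathcal P_\sigma)$ and \eqref{eq:bulk1},
it contributes at most $Cm(z)+Ck^{-2}[X]_3(z)$.

\emph{The part $\xi'\ge\delta$.} Here $q_-=0$, and $p_-$ is controlled by
\eqref{eq:bulk1}. It remains to bound $T$. We have $U\ge2\kappa_\delta$ for some
$\kappa_\delta>0$. By \eqref{eq:kato}, $[J_1]_1(z)\le C[T]_2(z)$, so the set
where $u_j\ge\kappa_\delta$ contributes at most $Ck^{-1}[T]_2(z)$. The set where
$u_j<\kappa_\delta$ has measure at most $C[Y]_1(z)\le C\omega(z)$. By (T1) it
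contributes at most $C\omega(z)[T]_2(z)$. If $\omega(z)$ is below a suitable
constant, this is at most $\frac\theta4[X]_3(z)$. Otherwise it is at most
$Cm(z)$, because $T\le C$ and $\xi\ge-1$. This proves \eqref{eq:contr}.

By Lemma \ref{lem:omega}, there is $C_1$, independent of $\theta$, such that
$m(z')\le C_1m(z)$ whenever $|z-z'|\le10$. Covering $Q_3(z)$ by unit cylinders,
we see that $g=[X]_1/m$ satisfies
\[
g(z)\le C_2\theta\sup_{|z'-z|\le10}g(z')+C_\theta,
\]
with $C_2$ independent of $\theta$. Moreover $g(z')\le CC_1^i/m(z)$ when
$|z'-z|\le10i$. Take $\theta=1/(2C_1C_2)$ and iterate. We get $g\le2C_\theta$.
\end{proof}

From now on $\delta$ is fixed. By Lemma \ref{lem:omega}, we also have
$[X]_R\le Cm$ for each fixed $R$.

\begin{lem}\label{lem:excess}
$(\mathcal P_\sigma)$ implies $q\ge\kappa\,\omega^\nu$ in $H$.
\end{lem}

\begin{proof}
Let $z\in H$. Choose $z'\in H$ with $t'\le t-1$ and
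\[
e^{-\gamma|z^--z'|}D(z')\ge\frac{\omega(z^-)}2\ge\frac{\omega(z)}{2C_0}.
\]

Suppose first that $|z^--z'|\le R_1$. Then \eqref{eq:H2} with $R=R_0+R_1$ gives
\[
q(z)\ge\kappa D(z')-Cm(z)\ge\kappa\,\omega(z)-C\omega(z)^{\nu+1}.
\]
Hence there is $\eta_0\in(0,1)$ such that $q(z)\ge\kappa\,\omega(z)$ in this
case, provided $\omega(z)\le\eta_0$. At all points of $H$ with $\omega\ge\eta_0$,
Lemma \ref{lem:macro}(1) gives $q\ge\kappa$. We can thus fix $\kappa_3>0$ such
that
\begin{equation}\label{eq:ind}
q(z)\ge\kappa_3\,\omega(z)^\nu
\end{equation}
holds whenever $\omega(z)\ge\eta_0$ or $|z^--z'|\le R_1$.

We prove \eqref{eq:ind} in $H\cap\{\omega\ge2^{-i}\eta_0\}$ by induction on $i$.
Only the case $|z^--z'|>R_1$ is left. Let $\tilde z\in H$ be the point of the
segment $[z^-,z']$ at distance $R_1$ from $z^-$. Then
\[
\omega(\tilde z)\ge e^{\gamma R_1}\frac{\omega(z)}{2C_0}=2C_0\,\omega(z),
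\]
so $\omega\ge2\omega(z)$ in $Q_1(\tilde z)$, and the induction hypothesis applies
in $Q_1(\tilde z)\cap H$. By $(\mathcal P_\sigma)$, \eqref{eq:bulk2} and Lemma
\ref{lem:defect}, we may use \eqref{eq:step} with $\eps=Ck^{-1}m(z)$. It gives
\[
q(z)\ge\kappa_1\kappa_32^\nu\omega(z)^\nu-Ck^{-1}\omega(z)^{\nu+1}
\ge\kappa_3\,\omega(z)^\nu
\]
for $k$ large, independently of $i$. Since $\omega>0$, the proof is complete.
\end{proof}

\begin{prop}\label{prop:slide}
There is $\eps_1>0$, which may depend on the system and on $c$ but not on
$\sigma$, such that $(\mathcal P_\sigma)$ implies $(\mathcal P_{\sigma+\eps})$
whenever $0<\eps\le\eps_1$ and $\sigma+\eps\le\sigma_0$.
\end{prop}

\begin{proof}
In the first two steps, all quantities refer to the shift $\sigma$. Recall that
$[S]_1$ is bounded and independent of $t$.

\emph{Step 1: the right side.} We claim that, for all $j$,
\begin{equation}\label{eq:right}
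q_j\ge\kappa[S_j]_1\quad\text{in }\{\xi\ge\delta\},
\end{equation}
where $S_j$ is the source $S$ of the competitor $j$. Lemma \ref{lem:excess} gives
$[Y]_5(z^-)\ge\kappa\,\omega(z)^\nu$. By \eqref{eq:H2},
\[
q(z)\ge\kappa[S]_1(z)+\kappa\,\omega(z)^\nu-C\omega(z)^{\nu+1}.
\]
This proves \eqref{eq:right} where $\omega$ is below a suitable constant.
Elsewhere it follows from Lemma \ref{lem:macro}(1).

\emph{Step 2: the left side.} Let $\xi\le-\delta$. Join $z$ to $H$ by the points
$z_i=(\xi+i,y,t-i)$, $0\le i\le i_*$, where $\xi+i_*\in[4,5)$. Write
$z_*=z_{i_*}$. We claim that there is a constant $\eta_1>0$ such that
\begin{equation}\label{eq:left}
p_l(z)\ge\kappa[S_l]_1(z)
\end{equation}
holds in each of two cases: (a) $\omega_l(z_*)\le\eta_1$; (b)
$\omega_j(z_*)>\eta_1$ for all $j$.

We drop the index $l$ and put $y_i=[Y]_1(z_i)$. Lemma \ref{lem:harnack} gives
\begin{equation}\label{eq:chain}
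y_i\ge\kappa_2y_{i+1}-C[X]_5(z_i),\qquad
p(z)\ge\kappa[S]_1(z)+\kappa y_1-C[X]_5(z).
\end{equation}
By the choice of $M$,
\begin{equation}\label{eq:mchain}
m(z_i)\le C(\kappa_2/2)^{i_*-i}\omega(z_*)^{\nu+1}.
\end{equation}
We also have $[X]_5\le Cm$, and $y_{i_*}\ge\kappa\,\omega(z_*)^\nu$ by Lemma
\ref{lem:excess}. Iterating \eqref{eq:chain} and summing a geometric series, we
find
\[
p(z)\ge\kappa[S]_1(z)
+\kappa_2^{i_*}\big(\kappa\,\omega(z_*)^\nu-C\omega(z_*)^{\nu+1}\big).
\]
This fixes $\eta_1$ and proves case (a).

In case (b), Lemmas \ref{lem:omega} and \ref{lem:macro}(2) give $p(z)\ge\kappa$
if $i_*\le13$. If $i_*>13$, they give $y_{i_*-12}\ge\kappa$. For $i\le i_*-12$,
the cylinder $Q_5(z_i)$ lies in $\{\xi\le-2\}$. So $(\mathcal P_\sigma)$,
\eqref{eq:bulk1} and Lemma \ref{lem:defect} yield the better bound
$[X]_5(z_i)\le Ck^{-1}m(z_i)$. Now \eqref{eq:chain} and \eqref{eq:mchain} give
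\[
p(z)\ge\kappa[S]_1(z)+\kappa_2^{i_*}(\kappa-Ck^{-1}),
\]
which proves case (b).

\emph{Step 3: moving the fronts.} We have $S\ge\kappa\vartheta(|V'|+U')$, with
$\vartheta>0$. By Lemma \ref{lem:ref}(4), there is $\eps_1>0$, independent of $z$
and $\sigma$, such that for $\eps\le\eps_1$ the bounds \eqref{eq:right} and
\eqref{eq:left} imply respectively
\[
u_j(z)\le U_j(\xi-\sigma-\eps),\qquad v(z)\ge V_l(\xi-\sigma-\eps).
\]
The profiles and the sources are uniformly continuous. So we may also require
that each $\omega_j$ changes by at most $\eta_1/2$ when $\sigma$ is replaced by
$\sigma+\eps$.

The condition on the right in $(\mathcal P_{\sigma+\eps})$ is proved. For the
condition on the left, fix $j$ and $z$. If $\omega_j(z_*)\le\eta_1$, take $l=j$.
Otherwise \eqref{eq:left} still holds for some $l$, and Lemma \ref{lem:ref}(2)
gives
\[
v(z)\ge V_l(\xi-\sigma-\eps)\ge V_j(\xi-\sigma-\eps)-2E(\xi/2).
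\]
For the new shift, $\omega_j(z_*)\ge\eta_1/2$, and so
$m_j(z)\ge\kappa e^{-C|\xi|}$ by Lemma \ref{lem:omega}. Since $|\xi|\ge\delta$,
we have $2E(\xi/2)\le k^{-1}m_j(z)$ for $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liou}]
Suppose that a sequence of admissible solutions with $k\to+\infty$ satisfies
\eqref{eq:touch}. Fix $\sigma_0\in(0,\delta/10)$ small enough for the results
above, and let $k$ be large.

The slopes of the semi-waves are at least $\kappa e^{-C|\xi|}$ in absolute value
on their supports. So Lemma \ref{lem:coarse} and Lemma \ref{lem:ref}(2) give
\begin{align*}
v&\ge\hV(\xi+\sigma_0/2)\ge V_j(\xi+\sigma_0)&&\text{for }\xi\le-\delta,\\
u_j&\le\hU_j(\xi+\sigma_0/2)\le U_j(\xi+\sigma_0)&&\text{for }\xi\ge\delta .
\end{align*}
Thus $(\mathcal P_{-\sigma_0})$ holds. Finitely many applications of Proposition
\ref{prop:slide} give $(\mathcal P_{\sigma_0})$. In particular
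$v(-1,0,0)\ge V_j(-1-\sigma_0)-C/k$. In the limit,
\[
\bar v(-1,0,0)\ge\hV(-1-\sigma_0)>\hV(-1),
\]
which contradicts Theorem \ref{thm:rigid}.
\end{proof}

\subsection{The Cauchy problem}\label{sec:cauchy}

We return to the fixed frame. The system is now fixed, with $k\ge k_0$, and we
may assume $k_0\ge5\Lambda^2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v$ be established in $\Omega$, and define
\[
w_j(t)=e^{-kt/(8\Lambda)}\sup_\Omega u_j(\cdot,0),\qquad
w_0(t)=\frac12\exp\Big(-\Lambda k\int_0^t\sum_jw_j\Big).
\]
Then $w_0\ge\frac12e^{-2/5}>\frac13$. Consider the monotone system obtained by
deleting the competition between $u_1,\dots,u_N$. For this system, $w_0$ is a
lower barrier for $v$ and the $w_j$ are upper barriers for the $u_j$. Hence
$(w_0-v)_+$ and the $(u_j-w_j)_+$ are subsolutions of a linear cooperative system
with bounded coefficients. They vanish in $\Omega$ at $t=0$. By Gaussian bounds,
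on any bounded time interval we have $v\ge0.3$ at all points far enough from the
complement of $\Omega$.

In case (1), let $c<c_*$ and $\Omega_t=\{x_1\le ct-R\}$. In case (2), let
$0<c<c_*$ and $\Omega_t=\{|x|\le R/2+ct\}$. We claim that, for $R$ large, every
solution under consideration satisfies $v\ge\frac14$ in $\Omega_t$ for all
$t\ge0$.

If not, take $R\to+\infty$ and solutions which fail, and let $t_R$ be the infimum
of the times of failure. By the first paragraph, $t_R\to+\infty$. By uniform
continuity there are $x_R\in\Omega_{t_R}$ with $v(x_R,t_R)\to\frac14$. Move the
origin to $(x_R,t_R)$ and extract a limit by parabolic estimates. Up to a
rotation, it satisfies $v\ge\frac14$ in $\{x_1\le ct,\ t\le0\}$, and
$v(0,0)=\frac14$. This contradicts Theorem \ref{thm:liou} and proves the claim.

Now let $c'<c$, and consider points with $t\to+\infty$ and $x_1\le c't$,
respectively $|x|\le c't$. Every limit of the solution around these points has
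$v\ge\frac14$ everywhere, so it is $(1,0,\dots,0)$ by Theorem \ref{thm:liou}.
This proves (1).

For (2), let $R$ be the radius obtained for $c=c_*/2$. The solution then
converges to $(1,0,\dots,0)$ locally uniformly. So $v$ is eventually established
in any given ball, and we may restart the argument with any $c<c_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unity}]
If $r_i=a_{il}=1$ and $k>1$, then $c_j$ has the sign of $d_0-d_j$, by
\cite[Theorem 1.1]{K} or by \cite{MXZ}. This gives (1). In case (2), every limit
speed \eqref{eq:limspeed} is positive.
\end{proof}

\section{Conclusion}

Under strong enough competition, no community resists an established species
better than its toughest member does alone. Every criterion for the sign of the
two-species speed thus becomes, in this regime, a criterion for invasion among
any number of species.

Our threshold $k_0$ comes from compactness. It is not explicit, and it depends on
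$\Lambda$. For general coefficients some dependence of this kind is unavoidable.
For species which differ only by their diffusion rates, we do not know whether
Corollary \ref{cor:unity}(1) holds for every $k>1$ when $N\ge2$. Our proof needs
the third species to decay much faster than the excess, which it only guarantees
for large $k$.

\end{document}
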